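# Condensation for Self-Repellent Brownian Bridges without Lace Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolthausen, König and Mukherjee proved that a Bose gas of self-repellent Brownian bridges has a finite critical density if $d\ge5$ and the interaction is weak. We give a short proof that needs no expansion and no deconvolution, and that covers every non-negative integrable radial potential. It rests on two elementary estimates, which together show that the partition function is multiplicative in the length of the path up to a factor close to one. In a separate section we also recover their pointwise bound on the critical Green function, with the constant $5$ replaced by $1+\varepsilon$.

## 1. Introduction and main results

### 1.1. Background.

In Feynman's picture, a Bose gas is an ensemble of Brownian loops, and a loop carrying $n$ particles consists of $n$ legs of duration $\beta$. Bolthausen, König and Mukherjee [BKM] studied the gas in which two legs repel each other only if they belong to the same loop. A large-deviation analysis [BKM, Theorem 1.1] reduces the occurrence of condensation to the convergence of one series, the critical density. Their main theorem [BKM, Theorem 1.2] states that this series converges for weak interaction in dimensions $d\ge5$. That theorem is the subject of this note. The large-deviation analysis is neither used nor reproved here.

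### 1.2. The Model.

Let $\varphi_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$. Let $\mu^{(t)}_{0,x}$ be the Brownian bridge measure from $0$ to $x$ on $[0,t]$, with total mass $\varphi_t(x)$. Fix $\alpha,\beta>0$ and a measurable potential $v\colon[0,\infty)\to[0,\infty)$. The legs of a path $B$ are $B_i(s)=B((i-1)\beta+s)$, $s\in[0,\beta]$. Put

$$
\Gamma_n(x)=\mu^{(n\beta)}_{0,x}\Big[\exp\Big\{-\alpha\sum_{1\le i<j\le n}\int_0^\beta v(|B_i(s)-B_j(s)|)\,ds\Big\}\Big].
\tag{1.1}
$$

The weight of a loop with $n$ legs is $\Gamma_n(0)$. The *connective constant* and the *critical density* are

$$
\lambda_{\rm c}=\lim_{n\to\infty}\Gamma_n(0)^{-1/n},\qquad
\rho_{\rm c}(\alpha v,\beta)=\sum_{n\ge1}\lambda_{\rm c}^n\,\Gamma_n(0).
\tag{1.2}
$$

We measure the strength of the interaction by

$$
a=\alpha\beta^{1-d/2}\int_{\mathbb R^d}v(|x|)\,dx .
$$

### 1.3. Our Purpose.

We want to bound $\Gamma_n$ directly. Let $Z_t$ be the partition function of a path of length $t$ with a free end, and let $p_t$ be the probability density of its endpoint. Since the interaction is repulsive,

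$$
p_{s+t}\le \frac{Z_sZ_t}{Z_{s+t}}\;p_s*p_t .
$$

The proof combines two implications.

1. If the ratio $Z_sZ_t/Z_{s+t}$ stays close to one, then this inequality alone forces $\sup_x p_t(x)\le Ct^{-d/2+1/4}$, because repeated convolution flattens every density.
2. If $p_t$ decays at this rate and $d\ge5$, then two independent paths joined end to end have mean interaction $O(a)$. Hence the ratio is $1+O(a)$.

By continuity in the length, both statements hold for all lengths. Jensen's inequality then shows that loops and free paths have the same connective constant.

### 1.4. Main Results.

**Theorem 1.1 (Phase transition in $d\ge5$).** *Let $d\ge5$. There are $a_0,C\in(0,\infty)$, depending only on $d$, such that the following holds if $a\le a_0$. The limit $\lambda_{\rm c}$ in (1.2) exists and equals $\lim_n\|\Gamma_n\|_1^{-1/n}$, and*

$$
\lambda_{\rm c}^n\,\Gamma_n(x)\le C\beta^{-d/2}\,n^{-d/2+1/4},\qquad n\in\mathbb N,\ x\in\mathbb R^d .
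$$

*In particular, $\rho_{\rm c}(\alpha v,\beta)<\infty$.*

A bounded potential with bounded support is integrable. So for every such $v$ and every $\beta$, the condition $a\le a_0$ holds for all $\alpha$ in an interval $(0,\alpha_\beta]$. Thus Theorem 1.1 contains [BKM, Theorem 1.2].

In [BKM] that result is deduced from a bound on the critical Green function by five times the free one [BKM, Theorem 4.1]. Our proof does not need such a bound, but the method also yields it.

**Theorem 1.2 (Green function).** *Let $d\ge5$ and $\varepsilon>0$. There is $a_1=a_1(d,\varepsilon)>0$ such that, if $a\le a_1$,*

$$
\sum_{n\ge1}\lambda_{\rm c}^n\,\Gamma_n(x)\le(1+\varepsilon)\sum_{n\ge1}\varphi_{n\beta}(x),\qquad x\in\mathbb R^d .
$$

Section 2 discusses earlier work. Section 3 contains the entire proof of Theorem 1.1. Sections 4 and 5 are needed only for Theorem 1.2.

## 2. Background and Discussion

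### 2.1. Lace Expansion.

The proof in [BKM] adapts the lace expansion of Brydges and Spencer [BS] to interacting legs. It classifies laces by type, bounds diagrams of every order, and inverts the resulting convolution equation in a Banach algebra, following [BHK]. Liu [L] obtained the exact asymptotics of the critical Green function, taking the estimates of [BKM] as input. He also suggests an alternative bootstrap along the lines of Slade's short proof for the lattice model [S]. That route would still need the expansion and its diagrammatic bounds.

In Section 3 the inequality $e^{-U}\ge1-U$ takes the place of the expansion. No decay estimate in $x$ and no comparison with a Gaussian of the correct variance is required.

### 2.2. Methods without Expansion.

The closest works in spirit are those of Duminil-Copin and Panis [DP] and of Duminil-Copin, Markar, Panis and Slade [DMPS]. They treat lattice models, including the weakly self-avoiding walk, without lace expansion. In [DMPS], upper and lower convolution inequalities for the two-point function are combined with random walk estimates, and a small loss in the decay exponent is accepted.

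Our argument shares these features. The difference is that we work at fixed length instead of with generating functions. The quantity to be controlled is then a single supremum norm, and neither a correlation length nor spatial decay enters.

### 2.3. Sources of the Ingredients.

Bounding the interaction of two walks to first order by a bubble is classical; see [BFF] and [MS, Section 1.5]. Continuity arguments with a forbidden interval are standard in the lace expansion literature. Inequality (3.7) is a weak form of results of Rogozin [R] and of Bobkov and Chistyakov [BC], and we include a proof. On the lattice, equality of the growth rates of loops and walks is due to Hammersley [H]. For the present model it is stated without proof in [BKM], so we prove it here, together with the existence of the limit (1.2).

Section 4 compares a path with a concatenation of independent shorter ones, scale by scale. This idea appears for other self-interacting walks in [ES, EK]. The use of the quadratic Wasserstein distance for Gaussian approximation of sums is also classical [T].

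## 3. Proof of Theorem 1.1: Almost Multiplicativity

From now on $d\ge5$ and

$$
\gamma=\tfrac d2-\tfrac14\ge\tfrac94 .
$$

The constants $c,C\in(0,\infty)$ depend only on $d$ and may change from line to line. The phrase "$a$ small" means that $a$ lies below a threshold in $(0,1)$ depending only on $d$. We write $\hat f(\xi)=\int e^{2\pi i\xi\cdot x}f(x)\,dx$.

### 3.1. Notation and the Main Steps.

By Brownian scaling we may take $\beta=1$ and replace $\alpha v(|x|)$ by $u(x)=\alpha\beta v(\sqrt\beta|x|)$, so that $\int u=a$. The original $\Gamma_n(x)$ is $\beta^{-d/2}$ times the new $\Gamma_n(x/\sqrt\beta)$.

Grouping the pairs in (1.1) according to $k=j-i$ extends the model to real lengths $t>0$:

$$
H_t=\sum_{k\ge1}\int_0^{(t-k)_+}u\big(B(r+k)-B(r)\big)\,dr,\qquad
\Gamma_t(x)=\mu_{0,x}^{(t)}\big[e^{-H_t}\big].
$$

Put

$$
Z_t=\int\Gamma_t,\qquad p_t=\Gamma_t/Z_t,\qquad M_t=\sup_xp_t(x),\qquad Z_0=1 .
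$$

Under Wiener measure $H_t$ has finite mean, so it is almost surely finite and continuous in $t$. Hence $Z_t$ is positive and continuous. The density $p_t$ is bounded and radial. For $t\le1$ we have $Z_t=1$ and $p_t=\varphi_t$.

Cut a path of length $s+t$ at time $s$, and write $H_{s+t}=H'+U$. Here $H'$ is the sum of the energies of the two pieces, and $U=\sum_{k\ge1}U_k\ge0$ is their mutual interaction:

$$
U_k=\int_{J_k}u\big(B(s-\sigma+k)-B(s-\sigma)\big)\,d\sigma,\qquad
J_k=\{\sigma\colon 0<\sigma<s,\ 0<k-\sigma<t\}.
$$

Note that $|J_k|\le\min\{k,(s+t-k)_+\}$. The Markov property gives, for every $x$,

$$
\Gamma_{s+t}(x)\le\mu_{0,x}^{(s+t)}\big[e^{-H'}\big]=\Gamma_s*\Gamma_t(x).
\tag{3.1}
$$

Define

$$
K(T)=\max\Big\{\frac{Z_sZ_t}{Z_{s+t}}\colon s,t\ge0,\ s+t\le T\Big\}.
$$

This function is continuous and non-decreasing, and $K(1)=1$. By (3.1),

$$
p_{s+t}\le K(T)\,p_s*p_t,\qquad s+t\le T.
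\tag{3.2}
$$

The next two lemmas are proved in Sections 3.3 and 3.4.

**Lemma 3.1 (Decay of the densities).** *There is $\kappa=\kappa(d)\in(1,\sqrt2]$ such that $K(T)\le\kappa$ implies $M_t\le Ct^{-\gamma}$ for $\frac12\le t\le T$.*

**Lemma 3.2 (Interaction across a cut).** *Assume $K(T)\le\kappa$. Let $s,t>0$ with $s+t\le T$, and put*

$$
D_k(x)=\frac1{Z_sZ_t}\,\mu_{0,x}^{(s+t)}\big[U_k\,e^{-H'}\big].
$$

*Then $\int D_k\le Ca\,k^{1-\gamma}$ for all $k\ge1$. If $s+t=n$ is an integer, then also $\sum_kD_k(0)\le Ca\,n^{-\gamma}$.*

**Proposition 3.3.** *For $a$ small, $K:=\sup_TK(T)$ satisfies $K\le1+Ca$ and $K\le\kappa$.*

*Proof (assuming Lemmas 3.1 and 3.2).* Suppose $K(T)\le\kappa$ and $s+t\le T$. Since $e^{-U}\ge1-U$ and $\gamma>2$,

$$
\frac{Z_{s+t}}{Z_sZ_t}\ge1-\sum_{k\ge1}\int D_k\ge1-C_1a
$$

for some $C_1=C_1(d)$. Take $a$ so small that $1-C_1a>1/\kappa$. Then $K(T)\le\kappa$ implies $K(T)\le(1-C_1a)^{-1}<\kappa$. As $K(\cdot)$ is continuous and $K(1)=1$, it never exceeds $(1-C_1a)^{-1}$. ∎

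### 3.2. Proof of Theorem 1.1 (assuming Lemmas 3.1 and 3.2).

Let $a$ be small. By Proposition 3.3, both lemmas apply for every $T$.

*Step 1: The upper bound.* We have $Z_{s+t}\le Z_sZ_t\le KZ_{s+t}$. By Fekete's lemma, $\lambda=\lim_{t\to\infty}Z_t^{-1/t}$ exists. Take $m$-th roots in $Z_{mt}\le Z_t^m\le K^mZ_{mt}$ and let $m\to\infty$. This gives

$$
\lambda^{-t}\le Z_t\le K\lambda^{-t},\qquad t>0.
\tag{3.3}
$$

The case $t=1$ shows that $1\le\lambda\le K$. By Lemma 3.1,

$$
\lambda^n\Gamma_n(x)\le Kp_n(x)\le Cn^{-\gamma}.
\tag{3.4}
$$

It remains to show that $\Gamma_n(0)^{-1/n}\to\lambda$.

*Step 2: The connective constant of loops.* Let $R_t^2=\int|x|^2p_t(x)\,dx$. Then $R_t^2=d\cdot t$ for $t\le1$, and $R_{2t}^2\le2KR_t^2$ by (3.2). Hence

$$
R_t\le C\,t^{(1+\log_2K)/2},\qquad t\ge\tfrac12 .
\tag{3.5}
$$

For $a$ small we have $\log_2K\le1/(2d)$.

Let $n\in\mathbb N$ and $s=t=n/2$. By Chebyshev's inequality, $p_t$ gives mass at least $3/4$ to the centred ball of radius $2R_t$. The Cauchy–Schwarz inequality on this ball yields

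$$
q:=p_t*p_t(0)=\int p_t^2\ge cR_t^{-d}\ge c\,n^{-\gamma-1/2}.
$$

By (3.1), the measure $e^{-H'}\,d\mu^{(n)}_{0,0}$ has mass $Z_t^2q$. Under its normalisation, the mean of $U$ is $q^{-1}\sum_kD_k(0)$, which is at most $C\sqrt n$ by Lemma 3.2. Jensen's inequality and (3.3) now give

$$
\lambda^n\Gamma_n(0)\ge\lambda^nZ_t^2\,q\,e^{-C\sqrt n}\ge c\,n^{-\gamma-1/2}e^{-C\sqrt n}.
\tag{3.6}
$$

By (3.4) and (3.6), the limit $\lambda_{\rm c}$ exists and equals $\lambda$. So (3.4) is the asserted bound, and it is summable in $n$. ∎

### 3.3. Proof of Lemma 3.1.

We first find an integer $L=L(d)\ge2$ such that every bounded even probability density $f$ on $\mathbb R^d$ satisfies

$$
\sup f^{*L}\le\tfrac12L^{-\gamma}\sup f .
\tag{3.7}
$$

Let $\psi=\hat f^{\,2}$, the Fourier transform of the even density $f*f$. Then $0\le\psi\le1$ and $\int\psi=\int f^2\le\sup f$. For $m\in\mathbb N$, the inequality $1-\cos my\le m^2(1-\cos y)$ gives

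$$
1-\psi(m\xi)\le m^2\big(1-\psi(\xi)\big).
$$

So for each $\xi$, either $\psi(m\xi)\ge\frac12$ or $\psi(\xi)\le1-\frac1{2m^2}$. In both cases, for every $r\in\mathbb N$,

$$
\psi(\xi)^{r+1}\le2\psi(m\xi)+e^{-r/(2m^2)}\psi(\xi).
$$

Integrating and using Fourier inversion, we obtain

$$
\sup f^{*(2r+2)}\le\big(2m^{-d}+e^{-r/(2m^2)}\big)\sup f .
$$

Choose $m=\lceil r^\theta\rceil$ with $\gamma/d<\theta<1/2$. The bracket is then $o(r^{-\gamma})$, so (3.7) holds with $L=2r+2$ for large $r$.

Now put $\kappa=2^{1/L}$, and assume $K(T)\le\kappa$. For $t\le T$, applying (3.2) $L-1$ times gives $p_t\le2p_{t/L}^{*L}$. By (3.7),

$$
t^\gamma M_t\le(t/L)^\gamma M_{t/L}.
$$

Starting from $t\ge\frac12$, iterate this until the length is some $t_0\in[1/L,1]$. There $p_{t_0}=\varphi_{t_0}$, so $t^\gamma M_t\le t_0^{\gamma-d/2}\le L^{1/4}$. ∎

### 3.4. Proof of Lemma 3.2.

Fix $k$ and $\sigma\in J_k$, and put $\tau=k-\sigma$. Cut the path at the times $s-\sigma$, $s$ and $s+\tau$. The four pieces have lengths $s-\sigma$, $\sigma$, $\tau$, $t-\tau$, and $H'$ is at least the sum of their energies. The argument of $u$ in $U_k$ is the total displacement of the two middle pieces. Moreover, $Z_{s-\sigma}Z_\sigma\le\kappa Z_s$ and $Z_\tau Z_{t-\tau}\le\kappa Z_t$. The Markov property therefore gives the pointwise bound

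$$
D_k\le\kappa^2\int_{J_k}(p_{s-\sigma}*p_{t-\tau})*\big[u\cdot(p_\sigma*p_\tau)\big]\,d\sigma .
$$

One of $\sigma,\tau$ is at least $k/2$, so $p_\sigma*p_\tau\le Ck^{-\gamma}$ by Lemma 3.1. Hence the function in square brackets has integral at most $Ca\,k^{-\gamma}$. Since $|J_k|\le k$, the first claim follows.

If $s+t=n$ is an integer, only $k\le n-1$ contributes. The two outer pieces have total length $n-k\ge1$, so in the same way $p_{s-\sigma}*p_{t-\tau}\le C(n-k)^{-\gamma}$. As $\gamma>2$,

$$
\sum_kD_k(0)\le Ca\sum_{k=1}^{n-1}\frac{\min\{k,n-k\}}{k^\gamma(n-k)^\gamma}\le Ca\,n^{-\gamma}.
$$

This proves the lemma and completes the proof of Theorem 1.1. ∎

## 4. Proof of Theorem 1.2: The Green Function

We keep the setting of Section 3, with $a$ small. To remove the loss of $\frac14$ in the exponent, we show that the errors made in replacing $p_{2t}$ by $p_t*p_t$ are summable over dyadic scales. All limits as $a\to0$ are uniform over the potentials $u$ with $\int u=a$.

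### 4.1. The Main Steps.

For $j=1,2$, the Wasserstein distance $W_j(p,p')$ is the minimum of $(E|Y-Y'|^j)^{1/j}$ over all couplings of $Y\sim p$ and $Y'\sim p'$. We use the Kantorovich–Rubinstein theorem [V, Theorem 1.14]: for laws with finite first moments, $W_1(p,p')$ is the supremum of $\int f\,(p-p')$ over all $1$-Lipschitz functions $f$. Put $\delta=1/96$.

**Lemma 4.1.** *For $a$ small and $t\ge1$, we have $W_2(p_{2t},p_t*p_t)\le Ct^{1/2-\delta}$.*

**Lemma 4.2.** *Let $\zeta\in(0,1)$. If $a$ is small enough, depending on $d$ and $\zeta$, then for all $t>0$,*

$$
R_t\le C\sqrt t\qquad\text{and}\qquad p_t\le\varphi_t+\zeta\,t^{-d/2}.
$$

*Proof of Theorem 1.2 (assuming Lemma 4.2).* Let $n\in\mathbb N$ and $t=n/2$. Lemma 4.2 gives $M_t\le2t^{-d/2}$. Together with the moment bound of Lemma 5.1, it also gives $\int|y|^{2d}p_t(y)\,dy\le Ct^d$. One of $y$ and $x-y$ has norm at least $|x|/2$, so by (3.2) and Markov's inequality,

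$$
p_n(x)\le2KM_t\int_{|y|\ge|x|/2}p_t(y)\,dy\le Cn^{d/2}|x|^{-2d}.
$$

The difference $p_n(x)-\varphi_n(x)$ is bounded above by this quantity and by $\zeta n^{-d/2}$, hence also by their geometric mean. Therefore

$$
\sum_{n\ge1}\big(p_n(x)-\varphi_n(x)\big)\le C\sqrt\zeta\sum_{n\ge1}\min\{n^{-d/2},|x|^{-d}\}\le C\sqrt\zeta\,(1+|x|)^{2-d}.
$$

Since $\varphi_n(x)\ge cn^{-d/2}$ for $n\ge|x|^2$, we have $\sum_n\varphi_n(x)\ge c(1+|x|)^{2-d}$. By (3.4),

$$
\sum_{n\ge1}\lambda_{\rm c}^n\Gamma_n(x)\le K\big(1+C\sqrt\zeta\big)\sum_{n\ge1}\varphi_n(x).
$$

Choose first $\zeta$ and then $a$ small. ∎

### 4.2. Proof of Lemma 4.1.

Let $\mathbf P_t$ be the probability measure with density $e^{-H_t}/Z_t$ with respect to Wiener measure on $[0,t]$. Write $\mathbf E_t$ and $\operatorname{Cov}_t$ for its expectation and covariance, and $X$ for the displacement of the path.

Identify a path of length $s+t$ with its two pieces $(\omega,\omega')$, each shifted to start at $0$, and call their displacements $X,X'$. Then

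$$
d\mathbf P_{s+t}=z^{-1}I\,d(\mathbf P_s\otimes\mathbf P_t),\qquad I=e^{-U},\qquad z=\frac{Z_{s+t}}{Z_sZ_t}\ge\frac12 .
\tag{4.1}
$$

For $1\le\ell\le\min\{s,t\}$ let $I_\ell=\exp\{-\sum_{k\le\ell}U_k\}$. This is a function of the increments within time $\ell$ of the cut, and the function does not depend on $s$ or $t$. The mean of $U_k$ under $\mathbf P_s\otimes\mathbf P_t$ is $\int D_k\le Ca\,k^{-5/4}$. Since $(1-e^{-y})^2\le y$ for $y\ge0$, we obtain in $L^2(\mathbf P_s\otimes\mathbf P_t)$

$$
\|1-I_\ell\|_2\le C\sqrt a,\qquad\|I-I_\ell\|_2\le C\ell^{-1/8}.
\tag{4.2}
$$

Put $b=\frac12+\delta$. For $a$ small, (3.5) gives $R_r\le Cr^b$ for $r\ge\frac12$. Now fix $t\ge1$, and set $\ell=\sqrt t$ and $h=t^{b-1/16}$. Then

$$
R_r\le Ch\quad(\ell\le r\le2\ell),\qquad\ell^{-1/8}R_r\le Ch\quad(\ell\le r\le t).
\tag{4.3}
$$

*Step 1: The endpoint depends little on the beginning of the path.* For $r\ge\ell$ let

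$$
\Delta_r=\sup_{f,g}\big|\operatorname{Cov}_r\big(g,f(X)\big)\big| ,
$$

where $f$ is $1$-Lipschitz and $g$ is a function of the path on $[0,\ell]$ with $\mathbf E_\ell g^2\le1$. We claim that $\Delta_t\le Ch$.

By (4.1), $\mathbf E_rg^2\le2$. The variance of $f(X)$ is at most $R_r^2$. Hence $\Delta_r\le2R_r\le Ch$ for $\ell\le r\le2\ell$.

For $2\ell\le r\le t$, cut at time $\ell$ and write $E=\mathbf E_\ell\otimes\mathbf E_{r-\ell}$. Put $\bar g=g-\mathbf E_rg$ and $Y=f(X')-Ef(X')$. Then $E\bar g^2\le9$. Also $E[\bar gI]=0$ by (4.1), and $E[\bar gY]=0$ by independence. Therefore

$$
\begin{aligned}
z\operatorname{Cov}_r\big(g,f(X)\big)&=E\big[\bar g\,I\,f(X+X')\big]\\
&=E\big[\bar g\,I\,\big(f(X+X')-f(X')\big)\big]+E\big[\bar g\,(I-I_\ell)\,Y\big]+E\big[\bar g\,(I_\ell-1)\,Y\big].
\end{aligned}
$$

The first term has modulus at most $3R_\ell$. The second has modulus at most $C\ell^{-1/8}R_{r-\ell}$, by (4.2) and the independence of $\bar g$ and $Y$. The third equals $\operatorname{Cov}_{r-\ell}(\tilde g,f(X))$, where

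$$
\tilde g(\omega')=\int\bar g(\omega)\big(I_\ell(\omega,\omega')-1\big)\,\mathbf P_\ell(d\omega).
$$

The function $\tilde g$ depends only on the path on $[0,\ell]$. By Cauchy–Schwarz and (4.2), applied to two pieces of length $\ell$, we have $\mathbf E_\ell\tilde g^2\le Ca$. With (4.3) we conclude that

$$
\Delta_r\le Ch+C\sqrt a\,\Delta_{r-\ell}.
$$

For $a$ small the last coefficient is at most $\frac12$, and the claim follows by iteration.

*Step 2: The distance $W_1$.* Cut a path of length $2t$ in the middle, and take expectations under $\mathbf P_t\otimes\mathbf P_t$. Let $f$ be $1$-Lipschitz and $F=f(X+X')$. By (4.1),

$$
\int f\,(p_{2t}-p_t*p_t)=z^{-1}\operatorname{Cov}(I,F).
$$

By (4.2) and (4.3), replacing $I$ by $I_\ell$ changes the covariance by at most $Ch$. Next,

$$
\operatorname{Cov}(I_\ell,F)=E\big[\operatorname{Cov}(I_\ell,F\mid\omega)\big]+\operatorname{Cov}\big(E[I_\ell\mid\omega],\,E[F\mid\omega]\big).
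$$

The first term has modulus at most $\Delta_t$, since $0\le I_\ell\le1$ and $f(X+\cdot)$ is $1$-Lipschitz.

In the second term, $E[F\mid\omega]$ is a $1$-Lipschitz function of $X$, and $E[I_\ell\mid\omega]\in[0,1]$ depends only on the increments of $\omega$ in $[t-\ell,t]$. The time reversal $\omega\mapsto\omega(t)-\omega(t-\cdot)$ preserves both $\mathbf P_t$ and $X$. So this term also has modulus at most $\Delta_t$. Hence $W_1(p_{2t},p_t*p_t)\le Ch$.

*Step 3: The distance $W_2$.* Let $S$ be the difference of the two variables in an optimal coupling for $W_1$. By Lemma 5.1, $E|S|^4\le Ct^{4b}$. Hölder's inequality gives

$$
E|S|^2\le(E|S|)^{2/3}(E|S|^4)^{1/3}\le Ct^{2b-1/24}=Ct^{1-2\delta},
$$

which proves the lemma. ∎

### 4.3. Proof of Lemma 4.2.

*Step 1: Closeness in $W_2$.* Let $w_t=t^{-1/2}W_2(p_t,\varphi_t)$ and $w=\sup_tw_t$. Both laws are centred, so adding two independent copies of an optimal coupling shows that $W_2(p_t*p_t,\varphi_{2t})\le\sqrt{2t}\,w_t$. By Lemma 4.1, $w_{2t}\le w_t+Ct^{-\delta}$ for $t\ge1$. Summing over dyadic scales gives

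$$
w\le\sup_{t\le2T}w_t+CT^{-\delta},\qquad T\ge1 .
$$

For $t\le1$ we have $w_t=0$. For $1\le t\le2T$, (3.3) gives $\varphi_t\ge Z_tp_t\ge K^{-2T}p_t$. So the two laws can be coupled to agree with probability at least $K^{-2T}$. By Cauchy–Schwarz and the fourth moment bound used above,

$$
w_t^2\le CT^{2\delta}\big(1-K^{-2T}\big)^{1/2}.
$$

Let first $a\to0$ and then $T\to\infty$. Since $K\le1+Ca$, we obtain $w\to0$ as $a\to0$. In particular, $R_t\le(\sqrt d+w)\sqrt t\le C\sqrt t$.

*Step 2: Closeness of the Fourier transforms.* Fix $A>0$. If $\sqrt t\,|\xi|\le A$, then

$$
|\hat p_t(\xi)-\hat\varphi_t(\xi)|\le2\pi|\xi|\,W_2(p_t,\varphi_t)\le2\pi Aw .
$$

Otherwise $\hat\varphi_t(\xi)\le e^{-2\pi^2A^2}$, and we put $s=A^2/|\xi|^2<t$. By (3.2), $\|p_t-p_s*p_{t-s}\|_1\le2(K-1)$. The previous case, applied at time $s$, then gives

$$
|\hat p_t(\xi)|\le|\hat p_s(\xi)|+2(K-1)\le e^{-2\pi^2A^2}+2\pi Aw+2(K-1).
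$$

Since $A$ is arbitrary, $\eta:=\sup_{t,\xi}|\hat p_t(\xi)-\hat\varphi_t(\xi)|$ tends to $0$ as $a\to0$.

*Step 3: The pointwise bound.* We have $|\hat p_t^{\,3}-\hat\varphi_t^{\,3}|\le2\eta\,(\hat p_t^{\,2}+\hat\varphi_t^{\,2})$. By (3.2), Fourier inversion and Plancherel's identity,

$$
p_{3t}\le K^2p_t^{*3}\le K^2\Big(\varphi_{3t}+2\eta\big(M_t+t^{-d/2}\big)\Big),\qquad t>0.
\tag{4.4}
$$

So $y_t=t^{d/2}M_t$ satisfies $y_{3t}\le\frac12+C\eta(y_t+1)$, and $y_t\le1$ for $t\le1$. For small $\eta$, induction gives $y_t\le1$ for all $t$. Inserting this into (4.4) yields

$$
p_t\le\varphi_t+C(K-1+\eta)\,t^{-d/2},\qquad t>0 .
$$

The coefficient $C(K-1+\eta)$ tends to $0$ as $a\to0$. ∎

## 5. A Technical Estimate

**Lemma 5.1 (Moments).** *Let $a$ be small and $b\in[\frac12,1]$. Assume that $R_t\le C_1t^b$ for all $t\ge\frac12$. Then for every $q\in\mathbb N$ there is $C'$, depending only on $d$, $q$ and $C_1$, such that*

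$$
\int|x|^{2q}p_t(x)\,dx\le C't^{2qb},\qquad t\ge\tfrac12 .
$$

*Proof.* Since $p_t$ is radial, it suffices to bound $m_q(t)=\int x_1^{2q}p_t(x)\,dx$. We use induction on $q$, the case $q=1$ being the assumption. Let $q\ge2$ and $t\ge\frac12$. Odd moments vanish, so (3.2) and the induction hypothesis give

$$
m_q(2t)\le K\sum_{j=0}^q\binom{2q}{2j}m_j(t)\,m_{q-j}(t)\le2K\,m_q(t)+C''t^{2qb}.
$$

We have $2K\le3$ and $2^{2qb}\ge4$. Hence $y(t)=t^{-2qb}m_q(t)$ satisfies $y(2t)\le\frac34y(t)+C''$. On $[\frac12,1]$, where $p_t=\varphi_t$, the function $y$ is bounded by a constant depending only on $q$. The claim follows by iteration. ∎
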